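\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm d}

\title{LP-based Covering Games with Optimal Robust Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Piliouras, Valla and V\'egh designed games for hitting set, with linear or submodular costs, whose pure Nash equilibria are $d$-approximate, where $d$ is the largest size of a hyperedge. We show that this guarantee fails for mixed equilibria, by a linear factor even on trees. We then give budget-balanced games that have pure Nash equilibria, and in which every \emph{coarse correlated} equilibrium is almost surely feasible and $d$-approximate in expectation. The games apply to the whole class of covering problems of Koufogiannakis and Young: submodular costs, discrete or continuous variables, and arbitrary monotone constraints on $d$ variables each. The extension to this class was left open even for pure equilibria. No locally defined game achieves a constant below $d$. Finally, the time averages of arbitrary no-regret dynamics approach Nash equilibrium, also for submodular costs.
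\end{abstract}

\section{Introduction}

An approximation algorithm presumes that someone sees the whole instance and can impose a solution on it. When the variables of the problem belong to independent agents, a designer can only lay down rules of payment, and the solution is whatever results from play. One would like rules that are local, need no outside money, and lose nothing against the best centralized guarantee.

The value of such rules also depends on what is assumed about the agents. A bound for pure Nash equilibria applies only after they have settled on one. A bound for coarse correlated equilibria applies to mixed and correlated equilibria as well, and to the long-run behavior of any agents who learn without regret \cite{Roughgarden}.

\smallskip
\noindent\textbf{Price of Anarchy.}
The price of anarchy is the worst ratio between the cost of an equilibrium and the optimum. We call it \emph{robust} when the worst case is taken over all coarse correlated equilibria. In the early covering games it grows linearly with the number of agents, already for pure equilibria \cite{CH,BKPS}.

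Piliouras, Valla and V\'egh \cite{PVV} overcame this with their \emph{Mafia games}. A vertex that joins the cover, a mafioso, recovers his cost by ransoming his neighbors, and uncovered edges are heavily fined. Their main theorem states that pure Nash equilibria exist, and that the pure price of anarchy is $2$ for vertex cover and $d$ for hitting set with hyperedges of size at most $d$. The same holds for submodular costs, with one additional agent called the Godfather.

This theorem has two limitations. First, it concerns only pure equilibria, and necessarily so: we exhibit a tree with $2n+1$ vertices on which the Mafia game has a mixed Nash equilibrium costing more than $n/2$ times the optimum. Second, it concerns only hitting constraints. The first question raised in \cite{PVV} is whether the approach extends towards \emph{submodular-cost covering}, for which Koufogiannakis and Young \cite{KY} gave a $d$-approximation algorithm. Here a nondecreasing submodular function of discrete or continuous variables is minimized under arbitrary monotone constraints, each depending on at most $d$ variables. The class includes set multicover, covering mixed integer programs with upper bounds, and non-metric facility location.

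We remove both limitations with what we call \emph{Racket games}. For vertex cover the rules are as follows. A vertex $v$ stakes any amount up to his cost $c(v)$, and demands twice his stake from his neighbors. He joins the cover if he stakes the whole of $c(v)$. He may also buy exemption from a fraction $p$ of all demands on him, at the price $2pc(v)$. Fees, and stakes that are not spent on joining, are handed to the neighbors. There are no fines. Agents join because ransoming is profitable, and too many cannot join because their victims would then buy protection. On a star with unit costs, for example, every coarse correlated equilibrium has the center in the cover with probability one, and at most one leaf in expectation.

A game is \emph{budget-balanced} if in every strategy profile the utilities sum to minus the cost of the outcome. We pad every constraint to exactly $d$ variables, and call two variables \emph{neighbors} if they share a constraint. Our main result is the following.

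\begin{theorem}\label{thm:main}
Let $d\ge2$, and consider a submodular-cost covering problem with at most $d$ variables per constraint. The Racket games are budget-balanced and have pure Nash equilibria. In every coarse correlated equilibrium the outcome is feasible with probability one, and its expected cost is at most $d$ times the optimum. Moreover:
\begin{enumerate}
\item[(i)] For separable costs, the agents are the variables, and the utility of an agent depends only on his own strategy and those of his neighbors.
\item[(ii)] For general submodular costs there is also a Godfather. The outcome is still chosen by the variables, and it is almost surely the same point in all coarse correlated equilibria.
\item[(iii)] No locally defined game that always has pure Nash equilibria has a price of anarchy below $d$, even for pure equilibria of unit-cost hitting set.
\end{enumerate}
\end{theorem}

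The proofs rest on one property of the payments: the total gain of the agents from unilateral deviations is the duality gap of a Lagrangian of the LP relaxation. By itself this controls only the \emph{expected} strategies, whereas feasibility is needed in every realization. For separable costs, complementary slackness puts the expected stakes of a whole cover at their upper bounds, and a random variable whose mean equals its upper bound is constant. For submodular costs we use a strictly convex fee, placed so that it costs nothing in the approximation ratio.

\smallskip
\noindent\textbf{Convergence and Complexity of Dynamics.}
For linear costs, a particular best response dynamics is shown to converge in \cite{PVV}. It starts from the empty Mafia, follows a prescribed order of moves, and uses secondary utilities. Convergence for submodular costs is left open there. In the Racket games the agents may start anywhere and use any no-regret algorithms. The averaged strategies then form an approximate pure Nash equilibrium, for all the costs and constraints above. We make no claim about best response dynamics.

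\subsection{Related work}

The factor $d$ for hitting set is due to Hochbaum \cite{Hochbaum} and to Bar-Yehuda and Even \cite{BE}. It was extended to submodular costs by Iwata and Nagano \cite{IN} and by Koufogiannakis and Young \cite{KY}. No polynomial-time algorithm achieves a smaller constant under the Unique Games Conjecture \cite{KR}, and a recent preprint \cite{OAI} states NP-hardness for $d=2$. Our equilibria implement two classical roundings, which take the tight elements of a dual solution and the level set at $1/d$ of a primal solution. Relaxations by inequalities valid for single constraints appear in \cite{KY}. The description of submodular functions on products of chains by measures and their level sets follows Bach \cite{Bach}.

The closest work is \cite{PVV}, from which we take the terminology, the use of ransoms as dual variables, and the Godfather. For $0/1$ variables, a monotone constraint is a conjunction of hitting constraints, so the pure bound of \cite{PVV} carries over to that case on a larger hypergraph. We know of no earlier local, budget-balanced vertex cover game with constant robust price of anarchy. The truthful distributed mechanisms of Hirvonen and Ranjbaran \cite{HR} address a different question: there the agents report their costs, and an algorithm selects the cover.

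Lemma~\ref{lem:gain} is a form of the argument by which Cai, Candogan, Daskalakis and Papadimitriou \cite{CCDP} show that coarse correlated equilibria of zero-sum polymatrix games collapse to Nash equilibria. The convergence of averages in games of this kind goes back to \cite{EMN,CD}. Our Godfather also serves as a budget breaker in the sense of Holmstr\"om \cite{Holmstrom}. The lower bound uses the covering argument of distributed computing \cite{Angluin,GHS}; related indistinguishability arguments are applied to graphical games in \cite{HSCS}.

\smallskip
Section~\ref{sec:games} defines the games and proves Theorem~\ref{thm:main}, which is the union of Theorems~\ref{thm:sep}, \ref{thm:sub} and \ref{thm:lower}. Section~\ref{sec:dyn} treats dynamics, and Section~\ref{sec:concl} lists open questions.

\section{The Racket games and Price of Anarchy bounds}\label{sec:games}

A distribution on strategy profiles $s$ is a \emph{coarse correlated equilibrium} if $\E\,U_i(s)\ge\E\,U_i(s_i',s_{-i})$ for every agent $i$ and every fixed strategy $s_i'$. For two profiles $s,s'$ let
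\[
\Gamma(s'\mid s)=\sum_i\bigl(U_i(s'_i,s_{-i})-U_i(s)\bigr).
\]
Thus a coarse correlated equilibrium satisfies $\E\,\Gamma(s'\mid s)\le0$ for every fixed $s'$.

We write $\OPT$ for the minimum cost of a feasible solution, and count an infeasible outcome as having infinite social cost.\footnote{If the sum of the utilities should itself reflect infeasibility, as in \cite{PVV}, an arbitrary fine for a violated constraint can be charged to an agent outside that constraint, a dummy if necessary. He has no influence on the violation, so the equilibria do not change.} All our games have the following form.

\begin{lemma}\label{lem:gain}
Suppose that the strategy of each agent is a pair $s_i=(z_i,p_i)$, where either component may be trivial, and that
\[
U_i(s)=f_i(z_i)-g_i(p_i)-\sum_{j\ne i}A_{ij}(z_i,p_j)+\sum_{j\ne i}A_{ji}(z_j,p_i)+H_i(s_{-i}).
\]
Let $L(z,p)=\sum_if_i(z_i)+\sum_ig_i(p_i)-\sum_{i\ne j}A_{ij}(z_i,p_j)$. Then
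\[
\Gamma(s'\mid s)=L(z',p)-L(z,p').
\]
In particular, if $L(z',p)\le L(z,p')$ for all $z',p'$, then $(z,p)$ is a pure Nash equilibrium.
\end{lemma}

\begin{proof}
Write $f,g,A$ for the three sums in $L$. The terms $H_i$ cancel, and
\[
\Gamma(s'\mid s)=f(z')-f(z)-g(p')+g(p)-\bigl(A(z',p)-A(z,p)\bigr)+\bigl(A(z,p')-A(z,p)\bigr).
\]
This is the identity. If $s'$ differs from $s$ for only one agent, then $\Gamma(s'\mid s)$ is his gain, which gives the last claim.
\end{proof}

\subsection{Vertex cover and hitting set}\label{sec:hs}

We first show that new rules are needed. In the Mafia Vertex Cover Game of \cite{PVV}, a mafioso $v$ pays $c(v)$ and demands ransoms totaling $c(v)$ from his neighbors. A civilian pays all demands, and also a fine $T>c(V)$ if he has an uncovered edge. A mafioso pays all demands unless their total exceeds $c(v)$, in which case they are scaled down to total $c(v)$.

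\begin{proposition}
For every $n\ge2$ there is a weighted tree with $2n+1$ vertices on which, for every $T>c(V)$, the Mafia Vertex Cover Game has a mixed Nash equilibrium of cost more than $\frac n2\OPT$.
\end{proposition}

\begin{proof}
The root $w$ has cost $1$ and children $m_1,\dots,m_n$ of cost $1+1/n$. Each $m_i$ has one child $u_i$, of cost $1/n$. The root and the leaves form a cover of cost $2$.

Let $w$ be a mafioso demanding $1/n$ from each child. Let $m_i$ be a mafioso demanding $1$ from $w$ and $1/n$ from $u_i$. Let each $u_i$ independently be a civilian with probability $q=(n-1)/n^2$, and a mafioso otherwise. The Mafia always costs more than $n$.

The demands on $m_i$ total at most $2/n$, so he pays them in full in either role. Hence $u_i$ has utility $-1/n$ in either role. The root has utility $-1$, which no other ransoms improve, and he would have $-n$ as a civilian. If $m_i$ demands $t$ from $w$, his expected income is
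\[
\frac{t}{n-1+t}+q\Bigl(1+\frac1n-t\Bigr)+(1-q)\min\Bigl\{\frac1n,\,1+\frac1n-t\Bigr\}.
\]
The derivative is $\frac{n-1}{(n-1+t)^2}-q>0$ for $t<1$, and $\frac{n-1}{(n-1+t)^2}-1<0$ for $t>1$. So $t=1$ is optimal, and his cost exceeds his income by $1-1/n$. As a civilian he would instead face the expected fine $qT>qn=1-1/n$.
\end{proof}

\noindent\textbf{Game definition.}
Let $(V,\mathcal E)$ be a $d$-uniform hypergraph without isolated vertices, with costs $c:V\to\R_+$. Non-uniform hypergraphs are included in Section~\ref{sec:sep}. The hyperedges are called \emph{clubs}. Throughout the paper,
\[
\lambda=\frac d{d-1}.
\]
In the \emph{Racket Hitting Set Game}, each agent $v\in V$ chooses
\begin{itemize}
\item a \emph{stake} $r(v,S)\ge0$ on each club $S\ni v$, with $R(v):=\sum_Sr(v,S)\le c(v)$, and
\item a \emph{protection} $p(v)\in[0,1]$.
\end{itemize}
The outcome is the Mafia $M=\{v:R(v)=c(v)\}$.

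Agent $v$ pays his stake $R(v)$ and the fee $\lambda p(v)c(v)$. If $v\in M$, the stake is spent on his cost $c(v)$. The rest of this money is divided equally among his neighbors. He demands the ransom $\lambda r(v,S)$ from the other members of $S$ in equal shares, and a member $u$ pays the fraction $1-p(u)$ of his share. Put
\[
D(u)=\frac1{d-1}\sum_{S\ni u}\ \sum_{v\in S\setminus\{u\}}r(v,S).
\]
Then
\[
U_v=-R(v)-\lambda p(v)c(v)+\frac{\lambda}{d-1}\sum_{S\ni v}r(v,S)\sum_{u\in S\setminus\{v\}}(1-p(u))-\lambda(1-p(v))D(v)+h_v,
\]
where $h_v$ is his share of what his neighbors divide. It does not depend on his own strategy. Only $c(M)$ leaves the system, so the game is budget-balanced.

Lemma~\ref{lem:gain} applies with $z=r$ and
\[
f_v=(\lambda-1)R(v),\qquad g_v=\lambda p(v)c(v),\qquad A_{vu}=\frac\lambda{d-1}\,p(u)\sum_{S\ni u,v}r(v,S).
\]
With $|r|=\sum_vR(v)$, we obtain
\begin{equation}\label{eq:Lhs}
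(d-1)L(r,p)=|r|+d\sum_up(u)\bigl(c(u)-D(u)\bigr).
\end{equation}

\noindent\textbf{The existence of pure Nash equilibria.}
Let $x^*\in[0,1]^V$ and $y^*$ be optimal solutions of
\[
\min\Bigl\{\sum_vc(v)x(v):\ \sum_{v\in S}x(v)\ge1\ \ \forall S,\ x\ge0\Bigr\}
\quad\text{and}\quad
\max\Bigl\{\sum_Sy(S):\ \sum_{S\ni v}y(S)\le c(v)\ \ \forall v,\ y\ge0\Bigr\},
\]
with common value $\Lambda\le\OPT$. For $0\le\beta\le\lambda$ define
\[
r^*(v,S)=y^*(S),\qquad p^\beta=\frac\beta\lambda\,x^*,\qquad\sigma(r)=\sum_vx^*(v)\bigl(c(v)-R(v)\bigr)\ge0.
\]
Both $r^*$ and $p^\beta$ are admissible choices.

\begin{lemma}\label{lem:hs}
For all stakes $r$ and protections $p$,
\begin{equation}\label{eq:two}
(d-1)L(r^*,p)\ge d\Lambda,\qquad(d-1)L(r,p^\beta)\le|r|+\beta\bigl(d\Lambda-|r|-\sigma(r)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Under $r^*$ we have $|r^*|=d\Lambda$ and $D(u)=\sum_{S\ni u}y^*(S)\le c(u)$. This gives the first inequality. For any $r$,
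\[
(d-1)\sum_ux^*(u)D(u)=\sum_v\sum_{S\ni v}r(v,S)\sum_{u\in S\setminus\{v\}}x^*(u)\ge\sum_vR(v)(1-x^*(v))=|r|-\Lambda+\sigma(r).
\]
Substituting this in \eqref{eq:Lhs}, and using $d\beta/\lambda=\beta(d-1)$, gives the second.
\end{proof}

\begin{theorem}\label{thm:hsne}
The profile $(r^*,p^1)$ is a pure Nash equilibrium.
\end{theorem}

\begin{proof}
By \eqref{eq:two} with $\beta=1$, we have $(d-1)L(r,p^1)\le d\Lambda\le(d-1)L(r^*,p)$ for all $r,p$. Apply Lemma~\ref{lem:gain}.
\end{proof}

\noindent\textbf{The Price of Anarchy.}
Let $s^\beta=(r^*,p^\beta)$. By Lemma~\ref{lem:gain} and \eqref{eq:two}, every profile $s=(r,p)$ satisfies
\begin{equation}\label{eq:key}
\sigma(r)\le(d-1)\,\Gamma(s^1\mid s),\qquad|r|\le d\Lambda+(d-1)^2\,\Gamma(s^\lambda\mid s).
\end{equation}
Indeed, $(d-1)\Gamma(s^\beta\mid s)\ge(\beta-1)(|r|-d\Lambda)+\beta\sigma(r)$, and $\lambda-1=1/(d-1)$.

\begin{theorem}\label{thm:hs}
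In every coarse correlated equilibrium of the Racket Hitting Set Game, $M$ is almost surely a hitting set, and $\E\,c(M)\le d\Lambda\le d\cdot\OPT$.
\end{theorem}

\begin{proof}
Take expectations in \eqref{eq:key}. The first inequality gives $\sigma(r)=0$ almost surely. Then $M$ contains the support of $x^*$, which is a hitting set. The second gives $\E\,c(M)\le\E|r|\le d\Lambda$.
\end{proof}

The bound is attained by $(r^*,p^1)$ on a single club with unit costs.

\subsection{General covering problems and their relaxation}\label{sec:lp}

Let $V$ be a finite set of variables. Variable $v$ takes a \emph{level} in a compact set $X_v\subseteq[0,1]$ containing $0$. Let $X=\prod_vX_v$, with largest element $\top$. The cost $C:X\to\R_+$ is continuous and nondecreasing, has $C(0)=0$, and is submodular:
\[
C(x)+C(x')\ge C(x\wedge x')+C(x\vee x').
\]
There are finitely many constraints. Each is a nonempty, closed, upward closed set $F\subseteq X$, and membership in $F$ depends only on the variables in a \emph{scope} $S_F\subseteq V$ of size at most $d$. A point is feasible if it lies in every $F$.

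We may assume $|S_F|=d$, by listing further variables in the scope. These can be any existing variables, or dummies with domain $\{0\}$. Variables in no scope are fixed at $0$ and discarded.

This is the model of \cite{KY} up to normalization. There the domains are closed subsets of $[0,\infty]$ and the cost may be infinite. Given an instance with a finite optimum, reparametrize the domains and subtract $C(0)$. Then delete every level that, with the other variables at $0$, costs more than some fixed feasible solution of finite cost. The optimal solutions survive, and $C$ becomes finite by submodularity. A $d$-approximation for the new instance is one for the old.

All measures below are finite nonnegative Borel measures, and $|y|$ denotes total mass. Spaces of measures carry the weak topology, and all payoffs will be bounded and Borel. For finite domains, the measures are simply nonnegative vectors.

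\smallskip
\noindent\textbf{Clubs.}
A \emph{club} of the constraint $F$ is a vector of thresholds $a\in\prod_{v\in S_F}(X_v\cup\{\infty\})$ such that every $x\in F$ \emph{hits} $a$, meaning that $x_v\ge a_v$ for some $v$. Its \emph{members} are the $d$ variables in $S_F$. We put $a_v=\infty$ for non-members. Let $K$ be the disjoint union of the sets of clubs of all constraints, and let $K_v$ be the set of clubs with member $v$. The vectors missed by a given $x$ form an open set, so $K$ is compact.

\begin{lemma}\label{lem:clubs}
A point $x\in X$ is feasible if and only if it hits every club.
\end{lemma}

\begin{proof}
Feasible points hit every club by definition. Suppose $x\notin F$. There is $\delta>0$ such that every $x'\in F$ has $x'_v\ge x_v+\delta$ for some $v\in S_F$. Otherwise, by compactness, some $x'\in F$ would satisfy $x'\le x$ on $S_F$, forcing $x\in F$. For $v\in S_F$, let $a_v$ be the least element of $X_v\cup\{\infty\}$ that is at least $x_v+\delta$. Then $a$ is a club that $x$ misses.
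\end{proof}

For a measure $y$ on $K$ and a probability measure $\pi$ on $X$, write
\[
Y_v(t)=y\{a:a_v\le t\},\qquad Y(x)=\sum_vY_v(x_v),\qquad P_v(t)=\pi\{x:x_v\ge t\}.
\]
In particular $P_v(\infty)=0$. The quantity $Y(x)$ counts each club once for every variable at which $x$ hits it. Therefore
\begin{equation}\label{eq:count}
Y(x)\le d|y|\ \text{ for all }x,\qquad Y(x)\ge|y|\ \text{ for feasible }x,\qquad\int Y\dd\pi=\int\sum_vP_v(a_v)\dd y(a).
\end{equation}
The relaxation minimizes $\int C\dd\pi$ subject to $\sum_vP_v(a_v)\ge1$ for all $a\in K$. Its dual maximizes $|y|$ subject to $Y\le C$ on $X$. By \eqref{eq:count}, $Y\le C$ implies $|y|\le\OPT$.

For $\omega=0$, the next lemma gives a complementary pair of solutions. For $\omega=1$, it gives the perturbed pair needed for submodular costs. The perturbation is nonnegative and vanishes at the rounded point $\hat x$, which is why it will not affect the factor $d$.

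\begin{lemma}\label{lem:pair}
Let $\omega\in\{0,1\}$. There are a measure $y$ on $K$ and a probability measure $\pi$ on $X$ such that, with
\[
B(x)=Y(x)+\omega\sum_v\int_0^{x_v}\bigl(1-d\,P_v(t)\bigr)^+\dd t,\qquad\hat x_v=\max\{t\in X_v:P_v(t)\ge1/d\},
\]
the following hold.
\begin{enumerate}
\item[(a)] $\sum_vP_v(a_v)\ge1$ for every club $a$, with equality $y$-almost everywhere.
\item[(b)] $B\le C$ on $X$, with equality $\pi$-almost everywhere and at $\hat x$.
\end{enumerate}
\end{lemma}

We use the following case of Fan's minimax theorem \cite{Fan}. Let $\mathcal A$ be a compact convex set in a Hausdorff topological vector space, and let $\mathcal B$ be a convex set. If a real function on $\mathcal A\times\mathcal B$ is convex and lower semicontinuous on $\mathcal A$ and concave on $\mathcal B$, then its $\min_{\mathcal A}\sup_{\mathcal B}$ equals its $\sup_{\mathcal B}\min_{\mathcal A}$.

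\begin{proof}
\emph{Step 1: a saddle point.}
Let $y$ range over the measures on $K$, and $\mu$ over the measures on $X$ of mass $2$. Let $e=(e_v)_{v\in V}$ range over the families of measurable functions $[0,1]\to[0,1]$, with $\|e\|^2=\sum_v\int_0^1e_v^2$. Put
\[
Q_v(t)=\mu\{x:x_v\ge t\},\qquad B_{y,e}(x)=Y(x)+\omega\sum_v\int_0^{x_v}(1-e_v),
\]
and
\begin{align}
L(y,e;\mu)&=|y|-\frac\omega{2d}\|e\|^2+\int(C-B_{y,e})\dd\mu\label{eq:L1}\\
&=\int C\dd\mu+\int\Bigl(1-\sum_vQ_v(a_v)\Bigr)\dd y(a)-\omega\sum_v\int_0^1\Bigl(\frac{e_v^2}{2d}+Q_v\cdot(1-e_v)\Bigr).\label{eq:L2}
\end{align}
The two forms agree by Fubini's theorem. Each $Y_v$ is nondecreasing and right-continuous, so $C-B_{y,e}$ is lower semicontinuous. Thus $L$ is affine and lower semicontinuous in $\mu$, and concave in $(y,e)$, and Fan's theorem applies. To obtain a saddle point, it remains to show that
\[
\varphi(y,e):=\min_\mu L(y,e;\mu)=|y|-\frac\omega{2d}\|e\|^2+2\min_X(C-B_{y,e})
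\]
attains its supremum.

Since $\top$ is feasible, \eqref{eq:count} gives $\varphi(y,e)\le2C(\top)-|y|$. So a maximizing sequence $(y^k,e^k)$ is bounded. Passing to a subsequence, $y^k\to y$ weakly and $e^k\to e$ weakly in $L^2$, with $0\le e\le1$. Then $|y^k|\to|y|$ and $\|e\|\le\liminf\|e^k\|$.

Fix $x\in X$ and $\delta>0$, and let $x^\delta_v=\max\{t\in X_v:t\le x_v+\delta\}$. The open set $\{a:a_v<x_v+\delta\}$ contains $\{a:a_v\le x_v\}$ and is contained in $\{a:a_v\le x^\delta_v\}$. Hence $\liminf_kB_{y^k,e^k}(x^\delta)\ge B_{y,e}(x)$, and
\[
\limsup_k\,\min_X(C-B_{y^k,e^k})\le C(x^\delta)-B_{y,e}(x).
\]
Let $\delta\to0$ and minimize over $x$. This gives $\limsup\varphi(y^k,e^k)\le\varphi(y,e)$, as required.

Fix a saddle point $(y,e;\mu)$. Maximality of $y$ in \eqref{eq:L2} gives
\begin{equation}\label{eq:Q}
\sum_vQ_v(a_v)\ge1\ \text{ for all }a\in K,\ \text{ with equality $y$-almost everywhere}.
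\end{equation}
If $\omega=1$, maximality of $e$ gives $1-e_v=(1-d\,Q_v)^+$ almost everywhere. Minimality of $\mu$ in \eqref{eq:L1} shows that $\mu$ is concentrated on the set $Z$ of minimizers of $C-B_{y,e}$. This set is compact. It is closed under $\wedge$ and $\vee$, because $C$ is submodular and $B_{y,e}$ is a sum of functions of single variables.

\emph{Step 2: the level sets of $\mu$ lie in $Z$.}
For $0<\tau\le2$ let $\xi^\tau_v=\max\{t\in X_v:Q_v(t)\ge\tau\}$. The maximum exists since $Q_v$ is nonincreasing and left-continuous, with $Q_v(0)=2$. For every $t\ge0$,
\begin{equation}\label{eq:level}
\xi_v^\tau\ge t\iff Q_v(t)\ge\tau.
\end{equation}
Let $u,v\in V$ and $\delta>0$. The set $\{x:x_u\ge\xi_u^\tau\}$ has measure at least $\tau$, while $\{x:x_v\ge\xi_v^\tau+\delta\}$ has measure less than $\tau$. So some point of $Z$ lies in the first set and not in the second. By compactness, there is $w^{uv}\in Z$ with $w^{uv}_u\ge\xi^\tau_u$ and $w^{uv}_v\le\xi_v^\tau$. The point $\bigwedge_vw^{uv}$ is at most $\xi^\tau$ and agrees with it at $u$. Hence $\xi^\tau=\bigvee_u\bigwedge_vw^{uv}\in Z$.

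\emph{Step 3: the minimum is zero.}
Take $\tau=2$. We have $Q_v(t)=2$ for $t\le\xi^2_v$. By \eqref{eq:Q}, the clubs hit by $\xi^2$ form a $y$-null set. If $\omega=1$, then also $e_v=1$ almost everywhere on $[0,\xi_v^2]$. Thus $B_{y,e}(\xi^2)=0$, and $\min(C-B_{y,e})=C(\xi^2)\ge0$. Since $C(0)-B_{y,e}(0)\le0$, the minimum is $0$.

\emph{Step 4: truncation.}
Let $\pi$ be the distribution of $\xi^\tau$ for $\tau$ uniform in $(0,1]$. By \eqref{eq:level}, $P_v=\min\{1,Q_v\}$. A club with $Q_v(a_v)>1$ for some $v$ has $P_v(a_v)=1$, and such clubs form a $y$-null set. On the other clubs $P$ and $Q$ agree. So \eqref{eq:Q} gives (a). Finally, $B=B_{y,e}$ and $\hat x=\xi^{1/d}$, so Steps 2 and 3 give (b).
\end{proof}

\subsection{Separable costs}\label{sec:sep}

Suppose that $C(x)=\sum_vc_v(x_v)$, where each $c_v$ is continuous and nondecreasing with $c_v(0)=0$.

\smallskip
\noindent\textbf{Game definition.}
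In the \emph{Separable Racket Game} the agents are the variables. The \emph{stake} of $v$ is a measure $r_v$ on $K_v$ such that
\[
R_v(t):=r_v\{a:a_v\le t\}\le c_v(t)\qquad\text{for all }t\in X_v.
\]
In words, his stake on the clubs that he would hit at level $t$ is at most the cost of that level. To keep the strategies bounded, we also limit his stake on the clubs of each constraint $F$ to $\sum_{u\in S_F}c_u(\top_u)$. His level in the outcome is the highest one that he has paid for in full:
\[
x_v=\max\{t\in X_v:R_v(t)=c_v(t)\}.
\]
This set contains $0$, and it is closed because $R_v$ is upper semicontinuous.

The \emph{protection} of $v$ is a probability measure $p_v$ on $X_v$. Nothing is sampled from it: it exempts him from the fraction $\bar p_v(a_v)$ of every demand in club $a$, where $\bar p_v(t)=p_v\{t':t'\ge t\}$.

Agent $v$ pays $|r_v|+\lambda\int c_v\dd p_v$. Of this, $c_v(x_v)=R_v(x_v)\le|r_v|$ is spent on his level, and the rest is divided equally among his neighbors. For each unit that he stakes on $a$, every other member $u$ pays him $\frac\lambda{d-1}(1-\bar p_u(a_u))$. The game is budget-balanced, and $U_v$ involves only the strategies of $v$ and his neighbors.

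Lemma~\ref{lem:gain} applies with $f_v=(\lambda-1)|r_v|$, $g_v=\lambda\int c_v\dd p_v$ and $A_{vu}=\frac\lambda{d-1}\int\bar p_u(a_u)\dd r_v(a)$. With $|r|=\sum_v|r_v|$,
\begin{equation}\label{eq:Lsep}
(d-1)L(r,p)=|r|+d\sum_u\int c_u\dd p_u-\lambda\sum_v\int\sum_{u\ne v}\bar p_u(a_u)\dd r_v(a).
\end{equation}

\noindent\textbf{Existence of a Nash equilibrium and the Price of Anarchy.}
Take $y,\pi$ from Lemma~\ref{lem:pair} with $\omega=0$, and let $\pi_v$ be the marginals of $\pi$. By that lemma and \eqref{eq:count},
\[
\Lambda:=|y|=\int Y\dd\pi=\sum_v\int c_v\dd\pi_v\qquad\text{and}\qquad\Lambda\le\OPT.
\]
Applying $Y\le C$ to points with one nonzero coordinate gives $Y_v\le c_v$ on $X_v$.

Let $r^*_v$ be the restriction of $y$ to $K_v$. It is an admissible stake, since $Y_v\le c_v$ and the clubs of $F$ have $y$-measure at most $\sum_{u\in S_F}Y_u(\top_u)$. With $\delta_0$ the unit mass at $0$, define for $0\le\beta\le\lambda$
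\[
p_v^\beta=\frac\beta\lambda\,\pi_v+\Bigl(1-\frac\beta\lambda\Bigr)\delta_0,\qquad\sigma(r)=\sum_v\int(c_v-R_v)\dd\pi_v\ge0.
\]

\begin{lemma}\label{lem:sep}
With these definitions, \eqref{eq:two} holds, and hence so does \eqref{eq:key}.
\end{lemma}

\begin{proof}
Every club has $d$ members, so $|r^*|=d\Lambda$. For $r=r^*$, each member $u$ of a club occurs in the last term of \eqref{eq:Lsep} for $d-1$ values of $v$. Since $\int\bar p_u(a_u)\dd y=\int Y_u\dd p_u$, we get
\[
(d-1)L(r^*,p)=d\Lambda+d\sum_u\int(c_u-Y_u)\dd p_u\ge d\Lambda.
\]
For $p=p^\beta$, the middle term of \eqref{eq:Lsep} equals $\beta(d-1)\Lambda$. By Lemma~\ref{lem:pair}(a), every club satisfies
\[
\lambda\sum_{u\ne v}\bar p^\beta_u(a_u)\ge\beta\sum_{u\ne v}P_u(a_u)\ge\beta\bigl(1-P_v(a_v)\bigr).
\]
Moreover, $\sum_v\int P_v(a_v)\dd r_v=\sum_v\int R_v\dd\pi_v=\Lambda-\sigma(r)$. Therefore
\[
(d-1)L(r,p^\beta)\le|r|+\beta(d-1)\Lambda-\beta\bigl(|r|-\Lambda+\sigma(r)\bigr),
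\]
which is the second inequality of \eqref{eq:two}.
\end{proof}

\begin{theorem}\label{thm:sep}
The Separable Racket Game has a pure Nash equilibrium. In every coarse correlated equilibrium, the outcome $x$ is almost surely feasible, and $\E\,C(x)\le d\cdot\OPT$.
\end{theorem}

\begin{proof}
As in Theorem~\ref{thm:hsne}, \eqref{eq:two} and Lemma~\ref{lem:gain} show that $(r^*,p^1)$ is a pure Nash equilibrium. In a coarse correlated equilibrium, \eqref{eq:key} gives $\E\,C(x)\le\E|r|\le d\Lambda$, and $\sigma(r)=0$ almost surely.

Suppose $\sigma(r)=0$. Then $R_v(t)=c_v(t)$, and hence $t\le x_v$, for $\pi_v$-almost every $t$. Every club $a$ has a member $v$ with $P_v(a_v)>0$, and for this member $a_v\le x_v$. By Lemma~\ref{lem:clubs}, $x$ is feasible.
\end{proof}

\subsection{Submodular costs}\label{sec:sub}

For general $C$, a variable has no cost of his own to bound his stake, and the argument above does not apply. We let the Godfather put pressure on the variables, and each variable answers by committing himself to a level.

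\smallskip
\noindent\textbf{Game definition.}
The agents of the \emph{Submodular Racket Game} are the variables and the Godfather. Fix any $\kappa\ge C(\top)$. Variable $v$ chooses a \emph{ransom}, which is a measure $r_v$ on $K_v$ of mass at most $\kappa$, and a measurable \emph{commitment} $e_v:[0,1]\to[0,1]$. His level is the highest one up to which he is fully committed:
\[
x_v=\max\{t\in X_v:e_v=1\text{ almost everywhere on }[0,t]\}.
\]
The Godfather chooses a probability measure $\pi$ on $X$. It is not sampled, and serves to define the \emph{pressures} $P_v(t)$. For $0/1$ variables one may take each $e_v$ to be a single number, and $v$ joins the Mafia if $e_v=1$.

The payments are as follows.
\begin{enumerate}
\item For each unit of $r_v$ on a club, the other members pay, in equal shares, one unit to $v$ and $d$ units to the Godfather.
\item Variable $v$ pays the Godfather for ransoming clubs under pressure, and for resisting the pressure on himself. The amount is
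\[
\Phi_v=\int\sum_uP_u(a_u)\dd r_v(a)+\int_0^1P_v(t)\bigl(1-e_v(t)\bigr)\dd t.
\]
\item Variable $v$ pays the fee $\frac1{2d}\int_0^1e_v^2$, divided equally among his neighbors.
\item The Godfather pays the fee $\int C\dd\pi$, divided equally among the variables. He also pays the cost $C(x)$ of the outcome.
\end{enumerate}
Only $C(x)$ leaves the system, so the game is budget-balanced. Let $y=\sum_vr_v$. The Godfather's best responses depend only on $C$ and the functions $Y_v,e_v$, so he need not know the constraints. A variable needs to know only $\kappa$, his own constraints, and the pressures on their members.

Apply Lemma~\ref{lem:gain} with $z_v=(r_v,e_v)$ for the variables and $p=\pi$ for the Godfather. Here $f_v=|r_v|-\frac1{2d}\int e_v^2$, the Godfather has $g=\int C\dd\pi$, and the interaction terms are the $\Phi_v$. Every other term of an agent's utility is independent of his own strategy. This includes the Godfather's term $d|y|-C(x)$. The resulting function $L$ is exactly $L(y,e;\pi)$ from \eqref{eq:L1} and \eqref{eq:L2}, with $\omega=1$ and with $\pi,P$ in place of $\mu,Q$.

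\smallskip
\noindent\textbf{Existence of a Nash equilibrium and the Price of Anarchy.}
Let $y^*,\pi^*$, together with $Y^*,P^*,B^*,\hat x$, be given by Lemma~\ref{lem:pair} with $\omega=1$. Let $s^*$ be the following profile. The Godfather plays $\pi^*$. Variable $v$ plays the restriction of $y^*/d$ to $K_v$, and the commitment $e_v^*=\min\{1,d\,P_v^*\}$. These ransoms sum to $y^*$. They are admissible, since $Y^*\le B^*\le C$ gives $|y^*|\le\OPT\le\kappa$.

\begin{lemma}\label{lem:outcome}
The commitments $e^*$ produce the outcome $\hat x$. It is feasible, and $C(\hat x)\le d\cdot\OPT$.
\end{lemma}

\begin{proof}
The function $P_v^*$ is nonincreasing and left-continuous, with $P^*_v(0)=1$. So $e_v^*=1$ almost everywhere on $[0,t]$ exactly when $P_v^*(t)\ge1/d$, and the outcome is $\hat x$. By Lemma~\ref{lem:pair}(a), every club has a member with $P_v^*(a_v)\ge1/d$. Hence $\hat x$ hits every club and is feasible. The integrals in $B^*(\hat x)$ vanish, so Lemma~\ref{lem:pair}(b) and \eqref{eq:count} give
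\[
C(\hat x)=B^*(\hat x)=Y^*(\hat x)\le d|y^*|\le d\cdot\OPT.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:strict}
Every profile $s=(r,e,\pi)$ satisfies
\[
\Gamma(s^*\mid s)=L(y^*,e^*;\pi)-L(y,e;\pi^*)\ge\frac1{2d}\|e-e^*\|^2.
\]
\end{lemma}

\begin{proof}
The equality is Lemma~\ref{lem:gain}. We have $B_{y^*,e^*}=B^*$, so \eqref{eq:L1} and Lemma~\ref{lem:pair}(b) give
\[
L(y^*,e^*;\pi)\ge L(y^*,e^*;\pi^*).
\]
Now consider \eqref{eq:L2} with the measure $\pi^*$. By Lemma~\ref{lem:pair}(a), its second term is at most $0$ for every $y$, and equals $0$ for $y^*$. For fixed $t$, the quadratic $\psi(b)=b^2/(2d)+P_v^*(t)(1-b)$ has its minimum over $[0,1]$ at $b^*=e_v^*(t)$. Hence $\psi(b)\ge\psi(b^*)+(b-b^*)^2/(2d)$ on $[0,1]$. Integrating,
\[
L(y,e;\pi^*)\le L(y^*,e^*;\pi^*)-\frac1{2d}\|e-e^*\|^2.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sub}
The profile $s^*$ is a pure Nash equilibrium of the Submodular Racket Game. In every coarse correlated equilibrium the outcome is almost surely $\hat x$, which is feasible and costs at most $d\cdot\OPT$.
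\end{theorem}

\begin{proof}
Lemma~\ref{lem:strict} gives $L(y,e;\pi^*)\le L(y^*,e^*;\pi)$ for all profiles. So $s^*$ is an equilibrium by Lemma~\ref{lem:gain}. In a coarse correlated equilibrium,
\[
\E\|e-e^*\|^2\le2d\,\E\,\Gamma(s^*\mid s)\le0.
\]
Thus with probability one $e=e^*$ almost everywhere, and Lemma~\ref{lem:outcome} applies.
\end{proof}

\subsection{A matching lower bound}

Consider a rule that assigns a game on the vertices to every unit-cost $d$-uniform hitting set instance. We call it \emph{locally defined} if there is a radius $\rho$ with two properties. The strategy set of $v$ is determined by the ball of radius $\rho$ around $v$. His utility, and whether he belongs to the outcome, are determined by this ball and the strategies played in it. The rule may use local orderings of the incidences, but not names of vertices. The game of Section~\ref{sec:hs} is locally defined. Budget balance is not assumed in the following theorem.

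\begin{theorem}\label{thm:lower}
Suppose that a locally defined game has, on every instance, a pure Nash equilibrium whose outcome is a hitting set. Then for every $\varepsilon>0$ some instance has a pure Nash equilibrium of cost at least $(1-2\varepsilon)d\cdot\OPT>0$.
\end{theorem}

\begin{proof}
Assume $\varepsilon<1/2$. We start with the classical random construction \cite{EH}. Take each $d$-subset of $n$ points as a hyperedge independently with probability $b/n^{d-1}$. The probability that some $\lceil\varepsilon n\rceil$ points contain no hyperedge is at most
\[
2^n\exp\Bigl(-b\binom{\lceil\varepsilon n\rceil}d\Big/n^{d-1}\Bigr),
\]
which tends to $0$ for a sufficiently large constant $b$. The expected number of cycles of length $k\ge2$ is at most $n^k(n^{d-2})^k(b/n^{d-1})^k=b^k$. Delete one point from every cycle of length at most $4\rho+4$. For large $n$ we obtain a hypergraph $G$ without such cycles, on $n'\ge n/2$ points, in which every hitting set has at least $n'-\varepsilon n\ge(1-2\varepsilon)n'$ elements. Isolated points may be discarded.

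Define $G'$ on $V(G)\times\mathbb Z_d$ as follows. Replace each hyperedge $\{v_1,\dots,v_d\}$ by the $d$ hyperedges
\[
\{(v_1,j+1),\dots,(v_d,j+d)\},\qquad j\in\mathbb Z_d,
\]
and copy the local orderings. The set $V(G)\times\{0\}$ is a hitting set, so $\OPT(G')\le n'$. Since $G$ has no short cycles, the projection $G'\to G$ is an isomorphism on every ball of radius $2\rho$.

Take an equilibrium on $G$ whose outcome $M$ is a hitting set, and let each $(v,j)$ play as $v$ does. He has the same strategies as $v$, with the same utilities, so this is an equilibrium on $G'$. Its outcome is $M\times\mathbb Z_d$, of size at least $(1-2\varepsilon)dn'$.
\end{proof}

\section{Convergence to Nash equilibrium}\label{sec:dyn}

Suppose that one of the Racket games is played $N$ times, with profiles $s^{(1)},\dots,s^{(N)}$. Let
\[
\varepsilon=\sum_i\ \sup_{s_i'}\ \frac1N\sum_{k=1}^N\Bigl(U_i(s'_i,s^{(k)}_{-i})-U_i(s^{(k)})\Bigr)
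\]
be the sum of the agents' regrets per round. No-regret play means that $\limsup\varepsilon\le0$ as $N$ grows. The strategy sets are convex, so the average $\bar s=\frac1N\sum_ks^{(k)}$ is again a pure profile.

\begin{theorem}\label{thm:dyn}
For every sequence of play, the following hold.
\begin{enumerate}
\item[(a)] In each of the three games, no agent can gain more than $\varepsilon$ by deviating from $\bar s$.
\item[(b)] In the hitting set and separable games, the average cost of the outcomes is at most $d\cdot\OPT+(d-1)^2\varepsilon$.
\item[(c)] In the hitting set game, suppose that $R(v)\in\{0,c(v)\}$ for every agent in every round. Then the outcomes can be extended to hitting sets at an average extra cost of at most $d(d-1)\varepsilon$.
\item[(d)] In the submodular game, $\frac1N\sum_k\|e^{(k)}-e^*\|^2\le2d\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every $s'$ we have $\frac1N\sum_k\Gamma(s'\mid s^{(k)})\le\varepsilon$. In each game, $L$ is concave in $z$ and affine in $p$. By Lemma~\ref{lem:gain}, $\Gamma(s'\mid s)$ is therefore convex in $s$, and $\Gamma(s'\mid\bar s)\le\varepsilon$. Taking $s'$ to differ from $\bar s$ for one agent gives (a).

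Part (b) follows by averaging the second inequality of \eqref{eq:key}. For (c), the set $M_0=\{v:x^*(v)\ge1/d\}$ is a hitting set, and $c(M_0\setminus M)\le d\,\sigma(r)$ in every round. Now average the first inequality of \eqref{eq:key}. Part (d) follows by averaging Lemma~\ref{lem:strict}.
\end{proof}

The hypothesis of (c) is easy to meet. The utility of $v$ is the sum of an affine function of his stake and an affine function of his protection. So he can run two copies of the multiplicative weights algorithm, one sampling from his $\deg(v)+1$ extreme stakes and the other from $p(v)\in\{0,1\}$. Up to terms he does not influence, the payoffs have ranges $O(c(v))$ and $O(c(v)+\max D(v))$. If $\Delta$ is the maximum degree, then $\sum_v\max D(v)\le\Delta\,c(V)$. The standard regret bound \cite{CL} gives
\[
\E\,\varepsilon=O\bigl(\Delta\,c(V)/\sqrt N\bigr).
\]

In the submodular game the outcome is a discontinuous function of the commitments, so (d) alone does not control it. For $0/1$ variables with numerical commitments, a small tolerance suffices. Let $v$ join when $e_v\ge1-\eta$, where $0<\eta\le(1-e_v^*)/2$ for all $v$ with $e^*_v<1$. This changes no incentives. The outcome now differs from $\hat x$ only if $\|e-e^*\|\ge\eta$, and by (d) this happens in at most a fraction $2d\varepsilon/\eta^2$ of the rounds.

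\section{Conclusions and further research}\label{sec:concl}

The factor $d$ for submodular-cost covering can be obtained from budget-balanced incentives, for every solution concept from pure Nash equilibrium to coarse correlated equilibrium. For separable costs the rules are local, and no local rules do better.

The robustness has a computational price. Greedy dual solutions give equilibria of the Mafia games, whereas our equilibria require an optimal solution of a relaxation. For explicitly listed finite domains, the number of clubs is polynomial when $d$ is fixed, but it may be exponential in $d$. We do not know a game with the same guarantees whose equilibria can be found efficiently when $d$ is large and the constraints are given by oracles.

We also do not know whether one local, budget-balanced game can combine robust price of anarchy $d$ with fast convergence of arbitrary best response dynamics. Finally, the question of \cite{PVV} about problems such as metric facility location and Steiner tree, whose constant approximation factors do not come from small constraints, is not settled here.

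\end{document}
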